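\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{Discrete X-rays and Fano planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $k$ directions in the plane, we construct two different sets of fewer than $30^{k/7}<1.6257^k$ points with the same discrete X-rays in those directions. This improves the bounds of Matou\v sek, P\v r\'iv\v etiv\'y and \v Skovro\v n, which are $O(1.81712^k)$ for sets and $O(1.79964^k)$ for multisets. The new ingredient is a configuration, indexed by the thirty Fano planes on seven points, that works for any seven directions.
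\end{abstract}

\maketitle

\section{Introduction}

Discrete tomography asks when a finite set can be recovered from its X-rays. The \emph{X-ray} of a finite set $A\subset\R^2$ in a given direction records the number of points of $A$ on each line in that direction. A classical theorem says that any $k$ directions determine every set of at most $k-1$ points \cite{renyi,heppes}. The alternate vertices of a regular $2k$-gon show that this is sharp for some choices of directions. Well-chosen directions do much better.

\begin{question}[Matou\v sek, P\v r\'iv\v etiv\'y and \v Skovro\v n \cite{mps}]\label{q:main}
Let $F(k)$ be the largest $n$ for which there are $k$ directions whose X-rays determine every set of at most $n$ points in the plane. How fast does $F(k)$ grow?
\end{question}

Bianchi and Longinetti \cite{bl} studied how uniqueness depends on the choice of directions. A projection of the $k$-dimensional cube, with its vertices split by parity, gives $F(k)<2^{k-1}$. The best published bounds that we know of are those of \cite{mps}:
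\begin{equation}\label{eq:mps}
2^{\Omega(k/\log k)}\le F(k)\le O(6^{k/3}),\qquad 6^{1/3}=1.81712\ldots
\end{equation}
The same paper lowers the base of the upper bound to $1.79964$ if multisets are allowed.

Our main result improves both upper bounds, and does not use multisets.

\begin{thm}\label{thm:main}
For any $k\ge1$ directions in the plane there are two different sets, each with fewer than $30^{k/7}$ points, that have the same X-rays in all $k$ directions. In particular,
\[
F(k)<30^{k/7}<1.6257^k .
\]
If the directions are rational, the sets can be taken in $\Z^2$.
\end{thm}

Thus more than $1.426\log_2 n$ directions are needed to determine all sets of at most $n$ points, however the directions are chosen. The coefficient given by \eqref{eq:mps} is $1.160\ldots$.

The upper bound in \eqref{eq:mps} comes from a hexagon, which handles three arbitrary directions with six points where the cube needs eight. We handle five arbitrary directions with twelve points, and seven with thirty.

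\begin{thm}\label{thm:blocks}\
\begin{enumerate}
\item For any seven directions there are two different $15$-point sets with the same X-rays in those directions.
\item For any five directions there are two different $6$-point sets with the same X-rays in those directions.
\end{enumerate}
\end{thm}

The sets in (1) are explicit. Let $s_1,\dots,s_7$ be the slopes. There are thirty Fano planes with point set $\{1,\dots,7\}$, and they form two orbits of fifteen under the alternating group. To a Fano plane $\Phi$ attach the point
\begin{equation}\label{eq:fano}
\Big(-\sum_{L}\ \prod_{i\in L}s_i,\ \ \sum_{L}\ \prod_{i\notin L}s_i\Big)\in\R^2,
\end{equation}
where $L$ runs over the seven lines of $\Phi$. The two orbits give the two sets.

Part (2) is best possible.

\begin{cor}\label{cor:five}
$F(5)=5$.
\end{cor}

\begin{remark}
Theorem~\ref{thm:main} does not answer Question~\ref{q:main} completely. The limit $\lim F(k)^{1/k}$ exists (see Section~\ref{sec:notation}), and we show that it is at most $30^{1/7}$, but we do not determine it. We do prove in Section~\ref{sec:limits} that no other instance of our construction gives a smaller base.
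\end{remark}

\begin{remark}
The polynomials that we use are classical. Those in \eqref{eq:fano} are thirty-valued functions of seven letters, familiar from the theory of equations of degree seven. Those used for five directions are, up to normalization, Joubert's invariants of six points on a line; see \cite{hmsv}. What is new here is their use in tomography. The way we combine small configurations into large ones is standard, and is also how the upper bound in \eqref{eq:mps} is obtained.
\end{remark}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:sketch} outlines the argument. Section~\ref{sec:construction} attaches two multisets with equal X-rays to a polynomial, and Section~\ref{sec:criterion} gives a test for these multisets to be different. Theorem~\ref{thm:blocks} is proved in Section~\ref{sec:blocks}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:five} in Section~\ref{sec:main}. Section~\ref{sec:limits} treats the limits of the construction, and Section~\ref{sec:examples} gives numerical examples.

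\section{Notation and Background}\label{sec:notation}

Let $\Theta$ be a finite nonempty set of directions. A \emph{switching pair} for $\Theta$ is a pair $(A,B)$ of disjoint nonempty finite subsets of $\R^2$ with the same X-rays in every direction of $\Theta$. Necessarily $|A|=|B|$. Let $N(\Theta)$ be the least value of $|A|+|B|$ over all switching pairs, and let $N(k)$ be the largest value of $N(\Theta)$ with $|\Theta|=k$.

If two different sets $A,B$ have the same X-rays, then $(A\setminus B,B\setminus A)$ is a switching pair. So $\Theta$ determines all sets of at most $n$ points if and only if $2n<N(\Theta)$. Hence
\begin{equation}\label{eq:FN}
F(k)=\tfrac12N(k)-1 .
\end{equation}

The following lemma is known; compare \cite{mps}.

\begin{lemma}\label{lem:product}
We have $N(1)=2$, $N(3)\le6$ and $N(k+l)\le N(k)N(l)$.
\end{lemma}

\begin{proof}
The first claim is clear. Given three directions, choose nonzero vectors $u_1,u_2,u_3$ in these directions with $u_1+u_2+u_3=0$. Put $A=\{u_1,u_2,u_3\}$ and $B=-A$. The differences $u_1-(-u_2)$, $u_2-(-u_1)$ and $u_3-(-u_3)$ are multiples of $u_3$, so the X-rays in direction $u_3$ agree. The other two directions are symmetric.

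Now let $(A_1,B_1)$ and $(A_2,B_2)$ be switching pairs for $\Theta_1$ and $\Theta_2$. For all but finitely many $\lambda\in\R$, the map $(u,v)\mapsto u+\lambda v$ is injective on $(A_1\cup B_1)\times(A_2\cup B_2)$. For such a $\lambda$ put
\[
A=(A_1+\lambda A_2)\cup(B_1+\lambda B_2),\qquad B=(A_1+\lambda B_2)\cup(B_1+\lambda A_2).
\]
The function $1_A-1_B$ is a signed sum of translates of $1_{A_1}-1_{B_1}$. It is also a signed sum of translates of $1_{\lambda A_2}-1_{\lambda B_2}$. So $(A,B)$ is a switching pair for $\Theta_1\cup\Theta_2$.
\end{proof}

In particular $N(k)\le 2^k$. By Fekete's lemma and \eqref{eq:FN}, the limit of $F(k)^{1/k}$ exists and equals $\inf_kN(k)^{1/k}$.

After a linear change of coordinates we may assume that no direction is vertical. We then describe $k$ directions by their distinct slopes $s_1,\dots,s_k$. The symmetric group $\Sym_{k+1}$ of the set $\{0,1,\dots,k\}$ acts on $\R[t_0,\dots,t_k]$ by permuting the variables, and $\Alt_{k+1}$ is its alternating subgroup. For a subset $S$ of $\{0,\dots,k\}$ and a family $\cD$ of such subsets, called \emph{blocks}, we write
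\[
t^S=\prod_{i\in S}t_i,\qquad Z_\cD=\sum_{S\in\cD}t^S .
\]
The stabilizer of $Z_\cD$ is the automorphism group of $\cD$.

\section{Sketch of the proof}\label{sec:sketch}

Identify a point $(x,y)$ with the polynomial $y-t_0x$ in a variable $t_0$. Two points lie on a line of slope $s_i$ exactly when their polynomials agree at $t_0=s_i$.

We treat the slopes as further variables $t_1,\dots,t_k$, on the same footing as $t_0$. A polynomial of degree at most one in every variable then defines a point. Exchanging $t_0$ with $t_i$ gives a second such polynomial, and the two agree when $t_0=t_i$. So this exchange moves the point along the $i$th direction. The even and the odd permutations of one polynomial therefore give two multisets with the same X-rays.

A typical polynomial gives $(k+1)!$ points in this way, far more than the cube. To gain anything we need a polynomial whose stabilizer is large but contains no odd permutation. The subgroups $\mathrm{AGL}_3(\F_2)\subset\Alt_8$ and $\mathrm{PSL}_2(\F_5)\subset\Alt_6$ supply such polynomials.

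Since $F(k)$ is a maximum over all choices of directions, it is not enough to treat generic slopes. For special slopes the two multisets might coincide, or one of them might have a repeated point. We exclude the first possibility by showing that a signed power sum is a nonzero multiple of the Vandermonde determinant. We exclude the second by a direct calculation.

\section{The multisets $A_Z$ and $B_Z$}\label{sec:construction}

\begin{defn}
A polynomial $Z\in\R[t_0,\dots,t_k]$ is \emph{admissible} if it has degree at most one in each variable and its stabilizer in $\Sym_{k+1}$ is contained in $\Alt_{k+1}$.
\end{defn}

Let $Z$ be admissible, with orbit $\cO$. The sign $\eps(\sigma Z)=\sgn\sigma$ is well defined on $\cO$, and half of the members of $\cO$ have each sign. Fix distinct real numbers $s_1,\dots,s_k$. For $Y\in\cO$ define the point $P_Y=(x_Y,y_Y)$ by
\[
Y(t_0,s_1,\dots,s_k)=y_Y-t_0x_Y .
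\]
Let $A_Z$ be the multiset of the points $P_Y$ with $\eps(Y)=1$, and let $B_Z$ be the multiset of those with $\eps(Y)=-1$.

\begin{lemma}\label{lem:xrays}
The multisets $A_Z$ and $B_Z$ have the same X-rays in the directions of slopes $s_1,\dots,s_k$.
\end{lemma}

\begin{proof}
The line of slope $s_i$ through $P_Y$ has intercept $y_Y-s_ix_Y=Y(s_i,s_1,\dots,s_k)$. The transposition $\tau=(0\ i)$ fixes the vector $(s_i,s_1,\dots,s_k)$. So $P_Y$ and $P_{\tau Y}$ lie on the same line of slope $s_i$. The map $Y\mapsto\tau Y$ is a bijection from the members of $\cO$ of sign $1$ to those of sign $-1$.
\end{proof}

\section{A criterion for $A_Z\ne B_Z$}\label{sec:criterion}

For $Y\in\cO$ let $c_Y$ be the coefficient of $t_1t_2^2\cdots t_k^k$ in $Y^k$, and put
\[
c(Z)=\sum_{Y\in\cO}\eps(Y)\,c_Y .
\]

\begin{prop}\label{prop:criterion}
We have
\begin{equation}\label{eq:vandermonde}
\sum_{Y\in\cO}\eps(Y)\,Y^k=c(Z)\prod_{0\le i<j\le k}(t_j-t_i).
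\end{equation}
If $c(Z)\ne0$, then $A_Z\ne B_Z$ for every choice of distinct slopes.
\end{prop}

\begin{proof}
The left side of \eqref{eq:vandermonde} is alternating, so it is divisible by the product on the right. It has degree at most $k$ in each variable, and the product has degree exactly $k$ in each variable. So the quotient is a constant. Comparing coefficients of $t_1t_2^2\cdots t_k^k$ shows that this constant is $c(Z)$.

Substitute $t_i=s_i$ for $1\le i\le k$. The left side becomes
\[
\sum_{(x,y)\in A_Z}(y-t_0x)^k-\sum_{(x,y)\in B_Z}(y-t_0x)^k .
\]
If $c(Z)\neq0$, the right side becomes a nonzero polynomial in $t_0$. Hence $A_Z\ne B_Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

\subsection{Seven directions}
Identify $\{0,\dots,7\}$ with $\F_2^3$ in any way, and let $\cD_0$ be the family of the fourteen affine planes. Four distinct points form a plane exactly when their sum is zero. So the automorphism group of $\cD_0$ is the affine group $\mathrm{AGL}_3(\F_2)$, of order $8\cdot168=1344$. This group is generated by translations, which are products of four transpositions, and transvections, which are products of two. Hence $Z=Z_{\cD_0}$ is admissible, and its orbit has $8!/1344=30$ members.

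We call the thirty images of $\cD_0$ \emph{designs}, and give each design $\cD$ the sign of $Z_\cD$. In a design, the blocks through $0$ form a Fano plane on $\{1,\dots,7\}$ once $0$ is removed, and the other blocks are their complements. This gives formula \eqref{eq:fano}.

\begin{lemma}\label{lem:105}
$c(Z)=\pm105$.
\end{lemma}

\begin{proof}
Let $\cD$ be a design. We count the ways to write $t_1t_2^2\cdots t_7^7$ as a product of seven monomials $t^S$ with $S\in\cD$. Each block used must contain $7$ and avoid $0$. There are four such blocks $S_1,\dots,S_4$.

A point $a\in\{1,\dots,6\}$ lies on three planes through $7$, one of which contains $0$. So $a$ lies in exactly two of the $S_i$. Two distinct planes have at most two points in common, so different points $a$ give different pairs. Thus the points $1,\dots,6$ correspond bijectively to the six pairs $\{S_i,S_j\}$.

Suppose that $S_i$ is used $m_i$ times. Then $m_1+\dots+m_4=7$, and the point corresponding to $\{S_i,S_j\}$ must be the number $m_i+m_j$. So the six sums $m_i+m_j$ are $1,\dots,6$. In particular the $m_i$ are distinct, and we may assume $m_1<m_2<m_3<m_4$. The two smallest sums are $m_1+m_2=1$ and $m_1+m_3=2$. This forces $(m_1,m_2,m_3,m_4)=(0,1,2,4)$, and so
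\[
S_1=\{1,2,4,7\},\quad S_2=\{1,3,5,7\},\quad S_3=\{2,3,6,7\},\quad S_4=\{4,5,6,7\}.
\]

Relabelling $1,\dots,6$ in any design produces a design with these four blocks. It is the only one. Indeed, its other blocks through $7$ must be $\{0,1,6,7\}$, $\{0,2,5,7\}$ and $\{0,3,4,7\}$, and the remaining seven blocks are the complements of those through $7$. So exactly one design contributes to $c(Z)$, and its coefficient is $7!/(0!\,1!\,2!\,4!)=105$.
\end{proof}

\begin{lemma}\label{lem:distinct7}
For any distinct slopes $s_1,\dots,s_7$, two different designs of the same sign give different points.
\end{lemma}

\begin{proof}
Split $\{0,\dots,7\}$ into two sets $S,S'$ of size four. A \emph{pairing} of a set of size four is one of its three partitions into two pairs. For a pairing $\pi=\{ef,gh\}$ put $p_\pi=t_et_f+t_gt_h$.

Suppose that $S$, and hence $S'$, is a block of a design $\cD$. Each of the other twelve planes is the union of a line in $S$ and a parallel line in $S'$. So there is a bijection $\phi$ from the pairings of $S$ to the pairings of $S'$ such that
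\begin{equation}\label{eq:resolvent}
Z_\cD=t^S+t^{S'}+\sum_\pi p_\pi\,p_{\phi(\pi)} .
\end{equation}
A transposition of $S$ induces a transposition of its three pairings, and every transposition of the pairings arises in this way. Hence all six bijections $\phi$ occur, and they give three designs of each sign. If two of these designs have the same sign, their bijections $\phi,\phi'$ differ by a $3$-cycle. Then $\phi(\pi)\ne\phi'(\pi)$ for every $\pi$, so $S$ and $S'$ are the only blocks that the two designs share.

There are $35$ splittings $\{S,S'\}$. Each gives three pairs of designs of a given sign, and no pair arises twice. Since $35\cdot3=\binom{15}2$, every pair of designs of that sign arises.

Now let $\cD,\cD'$ be such a pair, and name the two common blocks so that $S=\{0,a,b,c\}$. Substitute $t_i=s_i$ for $i\ge1$. By \eqref{eq:resolvent}, the difference $Z_\cD-Z_{\cD'}$ becomes
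\begin{equation}\label{eq:difference}
d_a(t_0s_a+s_bs_c)+d_b(t_0s_b+s_as_c)+d_c(t_0s_c+s_as_b),
\end{equation}
where $d_a,d_b,d_c$ are the values of the three differences $p_{\phi(\pi)}-p_{\phi'(\pi)}$. They sum to zero. Each is nonzero, because
\[
(s_es_f+s_gs_h)-(s_es_g+s_fs_h)=(s_e-s_h)(s_f-s_g).
\]
If $\cD$ and $\cD'$ gave the same point, then \eqref{eq:difference} would vanish identically in $t_0$. The nonzero vector $(d_a,d_b,d_c)$ would then lie in the kernel of
\[
\begin{pmatrix}1&1&1\\ s_a&s_b&s_c\\ s_bs_c&s_as_c&s_as_b\end{pmatrix}.
\]
But this matrix has determinant $\pm(s_a-s_b)(s_a-s_c)(s_b-s_c)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(1)]
By Lemma~\ref{lem:distinct7}, $A_Z$ and $B_Z$ are sets of fifteen points. They have the same X-rays by Lemma~\ref{lem:xrays}. They are different by Lemma~\ref{lem:105} and Proposition~\ref{prop:criterion}.
\end{proof}

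\subsection{Five directions}
Here a \emph{design} means a family of ten triples in $\{0,\dots,5\}$ that covers every pair exactly twice. We use the standard fact that such a design is unique up to isomorphism, with automorphism group $\mathrm{PSL}_2(\F_5)$ of order $60$ (see \cite{handbook}). It is the family of faces of the icosahedron with antipodal vertices identified. The group is simple, so it lies in $\Alt_6$. Hence the polynomial $Z$ of a design is admissible, and there are twelve designs, six of each sign.

\begin{lemma}\label{lem:10}
$c(Z)=\pm10$.
\end{lemma}

\begin{proof}
The blocks through $5$ form the edges of a pentagon on $\{0,\dots,4\}$ once $5$ is removed. By relabelling, all twelve pentagons occur, so each occurs for exactly one design. Write the pentagon as $(0,u_1,u_2,u_3,u_4)$ with $u_1<u_4$.

A factorization of $t_1t_2^2\cdots t_5^5$ into five block monomials can use only the blocks $\{u_j,u_{j+1},5\}$ for $j=1,2,3$. If they are used $m_1,m_2,m_3$ times, then
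\[
m_1+m_2+m_3=5,\qquad (u_1,u_2,u_3,u_4)=(m_1,\ m_1+m_2,\ m_2+m_3,\ m_3).
\]
All the $m_j$ are positive and $m_1<m_3$. So $(m_1,m_2,m_3)$ is $(1,2,2)$ or $(1,1,3)$. The corresponding pentagons are $(0,1,3,4,2)$ and $(0,1,2,4,3)$, and the multinomial coefficients are $30$ and $20$. The two designs differ by the transposition $(2\ 3)$, so their signs are opposite.
\end{proof}

\begin{lemma}\label{lem:distinct5}
For any distinct slopes $s_1,\dots,s_5$, two different designs of the same sign give different points.
\end{lemma}

\begin{proof}
Split $\{0,\dots,5\}$ into three pairs $\{a_j,b_j\}$ indexed by $j\in\Z/3$. Consider the four triples that take one element from each pair and contain an even number of the $b_j$. Let $\cD^{\pm}$ consist of these four triples and the six triples $\{a_j,b_j,a_{j\pm1}\}$, $\{a_j,b_j,b_{j\pm1}\}$. Both families are designs. They are exchanged by the even permutation $(a_1\,a_2)(b_1\,b_2)$, so they have the same sign. Expanding the determinant gives
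\begin{equation}\label{eq:det}
Z_{\cD^+}-Z_{\cD^-}=\pm\det\begin{pmatrix}1&t_{a_j}+t_{b_j}&t_{a_j}t_{b_j}\end{pmatrix}_{j\in\Z/3}.
\end{equation}

The simple group $\Alt_6$ acts transitively, hence faithfully, on the six designs of one sign. Its image is the full alternating group on these six objects, so the action is $2$-transitive. It follows that every pair of designs of the same sign is a relabelling of $\{\cD^+,\cD^-\}$.

Substitute $t_i=s_i$ for $i\ge1$ in \eqref{eq:det}. Up to order and the sign of a column, the rows are the coefficient vectors of three quadratics in a variable $w$:
\[
(w-s_a)(w-s_b),\qquad (w-s_c)(w-s_d),\qquad (w-s_e)(w-t_0),
\]
where $\{a,b,c,d,e\}=\{1,\dots,5\}$. The first two are linearly independent. If the determinant vanished for all $t_0$, their span would be the space of all polynomials of degree at most two that vanish at $s_e$. This is impossible, since $s_e\notin\{s_a,s_b\}$.
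\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(2)]
By Lemma~\ref{lem:distinct5}, $A_Z$ and $B_Z$ are sets of six points. They have the same X-rays by Lemma~\ref{lem:xrays}. They are different by Lemma~\ref{lem:10} and Proposition~\ref{prop:criterion}.
\end{proof}

\section{Proof of the bounds on $F(k)$}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:blocks} gives $N(7)\le30$ and $N(5)\le12$. Write $k=7q+r$ with $0\le r\le6$. By Lemma~\ref{lem:product} we have $N(k)\le C_r\,30^q$, where $C_r$ is given by the following table.
\[
\begin{array}{c|ccccccc}
r&0&1&2&3&4&5&6\\ \hline
C_r&1&2&4&6&12&12&24\\
30^{r/7}\text{ (rounded down)}&1&1.6&2.6&4.2&6.9&11.3&18.4
\end{array}
\]
In every case $C_r<2\cdot30^{r/7}$. So $N(k)/2<30^{k/7}$, as required.

If the directions are rational, then the change of coordinates, the vectors $u_i$ and the scalars $\lambda$ in Section~\ref{sec:notation} can all be chosen rational. The points $P_Y$ are then rational as well. A dilation clears the denominators.
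\end{proof}

The convex hull argument in the next proof is the classical one; compare \cite{renyi,bl}.

\begin{proof}[Proof of Corollary~\ref{cor:five}]
We know that $N(5)\le12$. By \eqref{eq:FN}, it remains to show that the slopes $0,1,2,3,5$ have no switching pair $(A,B)$ with $|A|+|B|\le10$.

Suppose that there is one. A line with one of these slopes that meets $A\cup B$ meets it at least twice. So the convex hull of $A\cup B$ has two edges of each slope. It is therefore a decagon, and $A\cup B$ is its vertex set. Let $v_i$, for $i\in\Z/10$, be the vertices in counterclockwise order, and put $e_i=v_{i+1}-v_i$. Number them so that $e_1,\dots,e_5$ have slopes $0,1,2,3,5$.

The lines parallel to $e_i$ match the vertices in pairs. By convexity, $v_{i-1}$ is matched with $v_{i+2}$, and $v_{i-2}$ with $v_{i+3}$. Hence $e_{i-1}+e_{i+1}$ and $e_{i-2}+e_{i+2}$ are multiples of $e_i$. Writing $[i,j]=\det(e_i,e_j)$, we get $[i-1,i]=[i,i+1]$ and $[i-2,i]=[i,i+2]$ for all $i$. Therefore
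\[
\frac{[1,3]\,[2,4]}{[1,2]\,[3,4]}=\frac{[2,4]\,[3,5]}{[2,3]\,[4,5]} .
\]
Each side depends only on the slopes. The left side equals $4$ and the right side equals $3$, a contradiction.
\end{proof}

\section{Limits of the construction}\label{sec:limits}

An admissible polynomial in $k+1$ variables with orbit $\cO$ is a candidate for proving a bound with base $|\cO|^{1/k}$. The Fano planes give the smallest possible value.

\begin{prop}
The orbit of an admissible polynomial in $k+1\ge2$ variables has at least $30^{k/7}$ members.
\end{prop}

\begin{proof}
Put $n=k+1$, and let $H\subseteq\Alt_n$ be the stabilizer. A $3$-cycle is transitive on the subsets of its support of each size. So a polynomial of degree at most one in each variable that is fixed by a $3$-cycle is also fixed by a transposition. Hence $H$ contains no $3$-cycle.

We now use Bochert's argument (see \cite[Section~3.3]{dm}). Let $\Delta$ be a smallest set of points whose pointwise stabilizer in $H$ is trivial. Suppose that $|\Delta|>n/2$. The complement of $\Delta$ is smaller, so some $g\ne1$ in $H$ has support inside $\Delta$. Let $a$ be a point moved by $g$. By minimality, some $h\ne1$ in $H$ fixes $\Delta\setminus\{a\}$ pointwise, and $h$ must move $a$. The supports of $g$ and $h$ meet only in $a$, so their commutator is a $3$-cycle, a contradiction.

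Thus $|\Delta|\le n/2$, and $|H|\le n!/\lceil n/2\rceil!$. So $|\cO|\ge\lceil n/2\rceil!$. This exceeds $30^{(n-1)/7}$ for $n=9$ and $n=10$, and hence for all $n\ge9$.

For $n=2,3,4$ the group $H$ has order at most $1,1,4$, so $|\cO|\ge2,6,6$. For $n=5,6$ a proper subgroup of $\Alt_n$ has index at least $n$, so $|\cO|\ge10,12$. For $n=7,8$ the only proper subgroups of $\Alt_n$ of index less than $15$ are the point stabilizers \cite{atlas}. These contain $3$-cycles, so $|\cO|\ge30$. In each case the claim follows, using the table in Section~\ref{sec:main}.
\end{proof}

The proposition concerns single orbits. It does not rule out other configurations, or cancellation between the factors in Lemma~\ref{lem:product}.

\begin{question}
What is $\lim_{k\to\infty} F(k)^{1/k}$? Is $F(7)=14$?
\end{question}

\section{Examples}\label{sec:examples}

\begin{example}
For the slopes $0,\pm1,\pm2$, the construction gives the sets
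\[
\{(-3,0),\ (0,0),\ (7,\pm2),\ (2,\pm6)\}\quad\text{and}\quad\{(5,0),\ (8,0),\ (-2,\pm2),\ (3,\pm6)\}.
\]
On both sets, $y-x$ takes the values $-9,-8,-5,0,3,4$, and $y-2x$ takes the values $-16,-12,-10,0,2,6$.
\end{example}

\begin{example}
For the slopes $0,\pm1,\pm2,\pm3$, one of the two sets given by \eqref{eq:fano} consists of the points
\[
\begin{array}{lllll}
(-3,-32),&(-1,-24),&(11,-24),&(-8,-15),&(-17,-12),\\
(13,-12),&(-7,0),&(13,0),&(-1,24),&(32,33),\\
(-31,36),&(-29,36),&(27,40),&(25,48),&(-24,49).
\end{array}
\]
The other set is its reflection in the vertical axis. On both sets, for instance, $y-3x$ takes the values
\[
-63,\,-57,\,-51,\,-41,\,-39,\,-27,\,-23,\,-21,\,9,\,21,\,27,\,39,\,121,\,123,\,129 .
\]
\end{example}

\end{document}
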